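\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\LK}{\mathcal{L}_K}
\newcommand{\dn}{\partial_\perp}

\begin{document}

\title{Obstructions to Null Dust Collapse in General Covariant Ho\v{r}ava-Lifshitz Gravity in the IR Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Null dust is studied in the infrared limit of projectable Ho\v{r}ava-Lifshitz gravity with the extra $U(1)$ symmetry and non-minimal coupling to matter. Spherical null dust was previously excluded only for separable metrics, using a local Hamiltonian constraint. We prove three results without separation of variables. For $\lambda\neq1$, with no symmetry and for any matter, the global Hamiltonian constraint forces the extrinsic curvature of every weak-field asymptotically flat slice to vanish. One such slice excludes null dust at all times. For every $\lambda$, and with no Hamiltonian constraint, a spherical pulse of null dust cannot come in from infinity under natural fall-off conditions. For every $\lambda$ and at any field strength, the local constraint excludes spherical null dust whenever the center is regular. An exact solution with positive density shows that the local equations of the projectable theory do not, by themselves, exclude null dust.
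\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) cannot be quantized as a renormalizable field theory. Ho\v{r}ava-Lifshitz (HL) gravity \cite{Horava} improves the ultraviolet behavior by scaling space and time differently, and its projectable version is renormalizable \cite{Barvinsky}. The price is a preferred foliation and a scalar graviton. Ho\v{r}ava and Melby-Thompson removed the scalar with a local $U(1)$ symmetry \cite{HMT}, and da Silva extended their construction to any kinetic coupling $\lambda$ \cite{daSilva}. Lin \textit{et al.} then found a universal coupling to matter that passes the solar system tests \cite{Lin}. See \cite{Wang} for a review.

Gravitational collapse tests whether this theory approaches GR in the infrared (IR). Greenwald \textit{et al.} matched homogeneous dust stars to stationary exteriors, which for $\lambda\ne1$ were not asymptotically flat \cite{Greenwald}. Shear-free dust was treated in \cite{Goldoni3}. In \cite{Goldoni1,Goldoni2} the Vaidya metric, in one chosen foliation, was found not to solve the non-projectable equations. Recent work on collapse concerns the theory without the $U(1)$ symmetry \cite{Albertini}.

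The closest work is that of Goldoni \textit{et al.} \cite{Goldoni4}, who found that spherical null dust has zero density. They took zero shift and a separable metric, and they imposed the Hamiltonian constraint at each point, although the projectable theory requires only its integral. To our knowledge, the problem has remained open without these restrictions.

Here we remove them. Our main result needs neither separability, nor spherical symmetry, nor the local constraint: for $\lambda\neq1$, weak asymptotically flat fields must be static. Two further results, in spherical symmetry, hold for all $\lambda$. One uses no Hamiltonian constraint. The other keeps the local constraint of \cite{Goldoni4} and allows strong fields.

Three earlier ideas enter. Bellor\'{\i}n and Restuccia showed that preserving the constraints forces $K=0$ in the asymptotically flat non-projectable $\lambda R$ model \cite{Bellorin} (see also \cite{Henneaux}). We prove an approximate version for the present theory. Mukohyama observed that the Hamiltonian density of projectable HL gravity behaves as a conserved dust \cite{Mukohyama}, and we use an analogous conservation law. Finally, an integral constraint quadratic in the extrinsic curvature is the mechanism behind the linearization instability of the flat torus in GR \cite{Brill}.

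Section II sets out the field equations and two identities. Section III contains the three results and the exact solution. Section IV discusses their scope.

\section{The General Covariant Theory with Matter}

We use the projectable theory of \cite{Lin} with the IR couplings of \cite{Goldoni4}: $\gamma_1=-1$, $a_1=1$, $a_2=0$, and no cosmological or higher-order terms. The $U(1)$ symmetry sets the Newtonian prepotential $\varphi$ to zero. With $\kappa=8\pi G$, the action is
\begin{equation}
\frac1{2\kappa}\int dt\,d^3x\sqrt g\,\big[N\LK+(N-A)R\big]+S_m,
\end{equation}
where $N=N(t)$, $\LK=K_{ij}K^{ij}-\lambda K^2$ and
\[
K_{ij}=\frac1{2N}\big(\dot g_{ij}-\nabla_iN_j-\nabla_jN_i\big).
\]
The sign of $K_{ij}$ is opposite to that of \cite{Lin}. After variation we set $N=1$. Matter couples to the physical metric
\begin{equation}
d\tilde s^2=-\alpha^2dt^2+g_{ij}(dx^i+N^idt)(dx^j+N^jdt),
\end{equation}
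with $\alpha=1-A>0$. Let $\rho$, $J^i$, $S^{ij}$ be the energy density, momentum density and stress seen by its normal observers. For null dust,
\begin{equation}
J^i=\rho e^i,\qquad S^{ij}=\rho e^ie^j,\qquad \rho\ge0,
\end{equation}
with $e^i$ a unit vector. The fields and the stress-energy tensor are assumed smooth.

Let $\dn=\partial_t-\mathcal L_{\vec N}$, let $G_{ij}$ be the Einstein tensor of $g_{ij}$, and put
\[
P^{ij}=K^{ij}-\lambda Kg^{ij},\qquad \Pi^{ij}=K^{ij}-Kg^{ij}.
\]
Varying $A$, $N^i$ and $g_{ij}$ gives
\begin{gather}
R=2\kappa\rho,\label{A}\\
\nabla_jP^{ij}=-\kappa J^i,\label{mom}\\
(\dn+K)P^i_j-\tfrac12\LK\delta^i_j+\alpha G^i_j\nonumber\\
{}-\nabla^i\nabla_j\alpha+\delta^i_j\Delta\alpha=\kappa\alpha S^i_j.\label{dyn}
\end{gather}
Varying $N(t)$ and using (\ref{A}) gives the \emph{global} Hamiltonian constraint
\begin{equation}
E\equiv\int\LK\sqrt g\,d^3x=0.\label{ham}
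\end{equation}
The \emph{local} constraint used in \cite{Goldoni4} is $\LK=0$. We state explicitly whenever either one is imposed.

Matter is conserved in the physical metric, so
\begin{equation}
(\dn+K)\rho+S^{ij}K_{ij}+\alpha^{-1}\nabla_i(\alpha^2J^i)=0.\label{en}
\end{equation}
For null dust this already follows from (\ref{A})--(\ref{dyn}). Spatial covariance makes the divergence of $T^{\mu\nu}=\rho\,l^\mu l^\nu$ normal to the slices. It is also orthogonal to the null vector $l^\mu$, so it vanishes.

The variation formula for the scalar curvature reads
\[
(\dn+K)R=-2G^{ij}K_{ij}+2\nabla_i\nabla_j\Pi^{ij}.
\]
Inserting (\ref{A}) and (\ref{mom}) yields the field equation of $\varphi$, which is thus not independent. Using also (\ref{en}), we get
\begin{equation}
(G^{ij}-\kappa S^{ij})K_{ij}=\nabla_i\nabla_j\Pi^{ij}+\frac\kappa\alpha\nabla_i(\alpha^2J^i).\label{pre}
\end{equation}
Since $\nabla_j\Pi^{ij}=(\lambda-1)\nabla^iK-\kappa J^i$, this becomes our first identity,
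\begin{align}
(\lambda-1)\Delta K={}&(G^{ij}-\kappa S^{ij})K_{ij}\nonumber\\
&-\kappa\big[(\alpha-1)\nabla_iJ^i+2J^i\nabla_i\alpha\big].\label{I1}
\end{align}
For the second, contract (\ref{dyn}) with $2K^j_i$, use $\dn\LK=2K^j_i\dn P^i_j$, and then apply (\ref{pre}):
\begin{align}
(\dn&+K)\LK\nonumber\\
&=2\Pi^{ij}\nabla_i\nabla_j\alpha-2\alpha(G^{ij}-\kappa S^{ij})K_{ij}\label{I2a}\\
&=-2\nabla_i\Big\{\alpha^2\big[\nabla_j(\Pi^{ij}/\alpha)+\kappa J^i\big]\Big\}.\label{I2}
\end{align}

We call a solution with slices $\mathbb R^3$ \emph{asymptotically flat} if, for some $\tau>1/2$ and locally uniformly in $t$, the shift is bounded and
\begin{align*}
\partial^k(g_{ij}-\delta_{ij}),\ \partial^k(\alpha-1)&=O(|x|^{-\tau-k}),&&k\le2,\\
\partial^kK_{ij}&=O(|x|^{-1-\tau-k}),&&k\le1.
\end{align*}
Then $K_{ij}$ is square integrable and the flux in (\ref{I2}) is $O(|x|^{-2-\tau})$. Hence \emph{$E$ is constant in time}, whether or not (\ref{ham}) is imposed.

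\section{Collapse of Null Dust}

\subsection{Weak fields without symmetry}

Let $\lambda\ne1$, and for the moment let the matter be arbitrary. Consider one slice $\mathbb R^3$ on which $K_{ij}$ is square integrable. We write $\|\cdot\|_p$ for Euclidean $L^p$ norms and $\|\cdot\|$ for the $L^2$ norm of the metric $g_{ij}$. The strength of the field is measured by the dimensionless number
\begin{align}
\eta={}&\|g-\delta\|_\infty+\|\partial g\|_3+\|\alpha-1\|_\infty\nonumber\\
&+\big\||x|^{1/2}\big(|R_{ij}|+|\nabla_i\nabla_j\alpha|+\kappa|S_{ij}|\big)\big\|_2 .
\end{align}
The slice is called \emph{weak} if
\begin{equation}
\eta\le c\,\frac{|\lambda-1|}{1+|\lambda|},\label{weak}
\end{equation}
where $c$ is a small universal constant, fixed below. In particular $\eta\le c$, so the norms of $g_{ij}$ and $\delta_{ij}$ are comparable. In this subsection $C$ and $C_0$ are universal constants.

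Multiply (\ref{I1}) by $\chi\in C_c^\infty(\mathbb R^3)$ and integrate. After an integration by parts, the terms with $J^i$ become
\[
\kappa\int J^i\big[(\alpha-1)\nabla_i\chi-\chi\nabla_i\alpha\big].
\]
Now eliminate $J^i$ with (\ref{mom}) and integrate by parts again. The products $\nabla_i\alpha\nabla_j\chi$ cancel because $P^{ij}$ is symmetric, leaving
\begin{align}
(\lambda-1)&\int K\Delta\chi=\int\chi\,(G^{ij}-\kappa S^{ij})K_{ij}\nonumber\\
&+\int P^{ij}\big[(\alpha-1)\nabla_i\nabla_j\chi-\chi\nabla_i\nabla_j\alpha\big].\label{test}
\end{align}
Every term on the right is linear in $K_{ij}$, with a small coefficient.

Take $\chi(0)=0$ and set $f=\Delta_0\chi$, where $\Delta_0$ is the flat Laplacian. The Plancherel, Sobolev and Morrey inequalities give
\begin{gather*}
\|\partial^2\chi\|_2=\|f\|_2,\qquad \|\partial\chi\|_6\le C\|f\|_2,\\
|\chi(x)|\le C|x|^{1/2}\|f\|_2 .
\end{gather*}
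The Christoffel terms in $\nabla_i\nabla_j\chi$ have $L^2$ norm at most $C\|\partial g\|_3\|\partial\chi\|_6$. Therefore
\[
\|\nabla_i\nabla_j\chi\|\le C\|f\|_2,\quad \|\sqrt g\,\Delta\chi-f\|_2\le C\eta\|f\|_2 .
\]
Also $|P_{ij}|\le|K_{ij}|+\sqrt3\,|\lambda||K|$. The Cauchy-Schwarz inequality applied to (\ref{test}) now gives
\begin{align}
|\lambda-1|&\,\Big|\int Kf\,d^3x\Big|\nonumber\\
&\le C\eta\big[\|K_{ij}\|+(1+|\lambda|)\|K\|\big]\|f\|_2 .\label{dual}
\end{align}

The functions $f$ allowed here are dense in $L^2$. Indeed, $\Delta_0C_c^\infty$ is dense, since a square integrable harmonic function vanishes. The condition $\chi(0)=0$ can be arranged by subtracting $\chi(0)\zeta(x/L)$, with $\zeta\in C_c^\infty$ and $\zeta(0)=1$. This changes $f$ by $O(L^{-1/2})$ in $L^2$, and we let $L\to\infty$. Thus (\ref{dual}) implies
\[
|\lambda-1|\,\|K\|\le C_0\eta\big[\|K_{ij}\|+(1+|\lambda|)\|K\|\big].
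\]
Choose $c\le1/(2C_0)$. By (\ref{weak}) the last term can be absorbed on the left, and
\begin{equation}
\|K\|\le\frac{\eta\,\|K_{ij}\|}{c\,|\lambda-1|}\le\frac{\|K_{ij}\|}{1+|\lambda|}.\label{Ksmall}
\end{equation}
Since $|\lambda|/(1+|\lambda|)^2\le1/4$, we obtain
\begin{equation}
E\ge\tfrac34\|K_{ij}\|^2.\label{pos}
\end{equation}
So $E=0$ forces $K_{ij}=0$, and then $J^i=0$ by (\ref{mom}).

For null dust $\rho=|J|$, so the slice is empty. A conserved stress-energy tensor that obeys the dominant energy condition and vanishes on a slice vanishes on its domain of dependence \cite{HE}. The slices of an asymptotically flat solution are Cauchy surfaces of the physical metric, so $\rho=0$ at all times.

On a time interval of weak slices we then have $K_{ij}=0$ and $R=0$. The trace of (\ref{dyn}) gives $\Delta\alpha=0$, so $\alpha=1$ by the maximum principle. Equation (\ref{dyn}) reduces to $R_{ij}=0$, and the slices are flat. We have proved:

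\medskip\noindent\textbf{Theorem 1.} \textit{Let $\lambda\ne1$. For any matter, (\ref{Ksmall}) and (\ref{pos}) hold on every weak slice with square integrable $K_{ij}$. Under the global Hamiltonian constraint such a slice has $K_{ij}=0$ and $J^i=0$. If an asymptotically flat null dust solution obeys that constraint and has one weak slice, then $\rho\equiv0$, and the spacetime is Minkowski on every time interval of weak slices.}\medskip

The constraint (\ref{ham}) may be replaced by the condition $\liminf_{t\to-\infty}\|K_{ij}\|=0$, since $E$ is conserved and $|E|\le(1+3|\lambda|)\|K_{ij}\|^2$.

\subsection{The equations in spherical symmetry}

We allow an arbitrary radial shift. Let $r$ be the areal radius, $s$ the proper radial distance on a slice, and $D=\partial/\partial s$. Define
\begin{gather*}
w=Dr,\qquad U=\dn r,\qquad m=\tfrac12r(1-w^2),\\
a=K^r_r,\qquad b=K^\theta_\theta=U/r,\qquad K=a+2b,\\
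y=\tfrac12\kappa\rho,\qquad q=r^2y.
\end{gather*}
The dust is outgoing ($\epsilon=1$) or ingoing ($\epsilon=-1$). On scalars $[\dn,D]=-aD$, so $\dn w=DU-aw$. Equation (\ref{A}) gives
\begin{equation}
Dw=\frac m{r^2}-\frac qr,\qquad Dm=wq,\label{sA}
\end{equation}
so that $G^r_r=-2m/r^3$ and $G^\theta_\theta=m/r^3-y$. Equations (\ref{mom}), (\ref{dyn}) and (\ref{en}) become
\begin{gather}
Db+\frac{\lambda-1}2DK-\frac wr(a-b)=\epsilon y,\label{sM}\\
(\dn+K)P^r_r-\frac{\LK}2+\frac{2w}rD\alpha=2\alpha\Big(y+\frac m{r^3}\Big),\label{sr}\\
(\dn+K)P^\theta_\theta-\frac{\LK}2+D^2\alpha+\frac wrD\alpha\nonumber\\
=\alpha\Big(y-\frac m{r^3}\Big),\label{sth}\\
(\dn+\epsilon\alpha D)q=-2(a+\epsilon D\alpha)q.\label{sC}
\end{gather}
Equation (\ref{sM}) is equivalent to $\dn w=\epsilon q/r-\frac12(\lambda-1)rDK$. It therefore implies
\begin{equation}
\dn m=bm-\epsilon wq+\tfrac12(\lambda-1)r^2wDK.\label{sm}
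\end{equation}

The vanishing of the density in \cite{Goldoni4} follows from (\ref{sA}) and (\ref{sM}) alone. Take zero shift and the separable spatial metric $f(t)^2dx^2+h(t)^2X(x)^2d\Omega^2$. Then $a$ and $b$ depend only on $t$, and eliminating $y$ gives
\[
2XX''+X'^2-f^2/h^2=2\epsilon f(a-b)XX'.
\]
Where $\rho>0$, (\ref{sM}) requires $a\ne b$ and $X'\ne0$. The time derivative of the left side is $-2(a-b)f^2/h^2$, which is nonzero and independent of $x$. Hence $XX'$ is constant. The equation then makes $X'^2$ constant, so $X$ is constant, a contradiction. Separability therefore excludes the dust before any dynamical equation is used.

\subsection{Pulses from infinity}

We now impose no Hamiltonian constraint and allow any $\lambda$. Consider a spherical, asymptotically flat solution for $t\le t_0$, with $r$ as the radial coordinate on $\mathbb R^3$. We call it an \emph{incoming pulse} if, as $t\to-\infty$:

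(i) the dust is ingoing and lies between two ingoing light rays $r_1(t)<r_2(t)$, with $r_1\to\infty$ and $r_2-r_1$ bounded;

(ii) for $\lambda\ne1$, $\eta\to0$; for $\lambda=1$, $\sup\alpha$ and $\|K_{ij}\|$ are bounded.

These conditions are modeled on GR. The linearized Vaidya pulse in maximal slicing has $\eta=O(r_1^{-1/3})$ and $\|K_{ij}\|=O(r_1^{-1/2})$.

Time reversal maps solutions to solutions, so we take $\epsilon=1$ and $t\to+\infty$. Outside the dust $m=M(t)$. Letting $r\to\infty$ in (\ref{sm}) shows that $M$ is constant. If there is any dust, then $M>0$, and we assume this. Since $0\le m\le M$, with $m=0$ for $r\le r_1$, we have $w\to1$ uniformly.

\emph{The case $\lambda\ne1$.} Put $\Sigma=a-b$, so that $|K_{ij}|^2=K^2/3+2\Sigma^2/3$. Equation (\ref{sM}) reads
\[
\partial_r(r^3\Sigma)=\tfrac12(3\lambda-1)r^3\partial_rK-3rq/w.
\]
Integrating from the center,
\[
\Sigma=\frac{3\lambda-1}2\Big(K-\frac3{r^3}\int_0^rK\bar r^2d\bar r\Big)-\frac3{r^3}\int_0^r\frac{\bar rq}w\,d\bar r .
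\]
By Hardy's inequality in the variable $r^3$, the first term has norm $O(\|K\|)$. The second vanishes for $r<r_1$ and is $O(Mr_2/r^3)$ beyond, so its norm is $O(r_1^{-1/2})$. With (\ref{Ksmall}),
\[
\|K_{ij}\|\le O(\eta)\|K_{ij}\|+O(r_1^{-1/2}).
\]
Hence $\|K_{ij}\|\to0$, and the conserved quantity $E$ is zero. By (\ref{pos}) the late slices have $K_{ij}=0$ and so contain no dust. This contradicts $M>0$.

\emph{The case $\lambda=1$.} Now (\ref{I1}) no longer controls $K$, and a different argument is needed. That identity becomes
\begin{equation}
(\alpha-1)Dq+2qD\alpha+(a+b)q+(a-b)\frac mr=0.\label{phi1}
\end{equation}
Let $\ell=\dn+D$. From (\ref{sA}), (\ref{sM}) and (\ref{sm}),
\begin{equation}
DU=aw+\frac qr,\qquad \ell w=\frac m{r^2},\qquad \ell m=bm.\label{ell}
\end{equation}
Applying $D$ to the last equation gives $\ell q=(a-b)(m/r-q)$. Equation (\ref{sr}) can be written as
\begin{equation}
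w(a+D\alpha)=\ell U+\frac{U^2}{2r}+\frac{\alpha m}{r^2}+\frac{(\alpha-1)q}r.\label{acc}
\end{equation}

For $r\ge r_2$, (\ref{phi1}) gives $a=b$. By (\ref{ell}), $b$ is then independent of $r$, so $a=b=U=0$ by asymptotic flatness. Equation (\ref{acc}) and $\alpha\to1$ give $\alpha=w$. The outer ray thus moves with speed $\dot r_2=U+\alpha w=w^2<1$.

Inside the shell, the Cauchy-Schwarz inequality and the bound on $\|K_{ij}\|$ give the first of the estimates
\begin{equation}
\int_{r_1}^{r_2}|a|\,ds=O(r_2^{-1}),\qquad U=O(r_2^{-1}).\label{est}
\end{equation}
The second follows by integrating (\ref{ell}) inward from $r_2$.

Set $Z=m-rq$ and $W=m+rq$. The formulas for $\ell m$ and $\ell q$, together with (\ref{phi1}), give
\begin{gather}
\ell Z=(2b-a)Z-wq,\label{Z}\\
(\ell+a)W=2am+(2U+w)q,\label{W}\\
D\big[(\alpha-1)Z\big]=(a+D\alpha)W-bZ.\label{key}
\end{gather}
Let $\Omega_t$ be the set of radii $r<r_2(t)$ where $Z>0$. It lies in the shell, and on it $0\le rq<m\le M$.

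Integrate (\ref{key}) over $\Omega_t$. The function $Z$ vanishes at every endpoint except $r_2$, where $Z=M$ and $\alpha=w$. The left side therefore gives $-M^2/r_2+O(r_2^{-2})$. On the right we insert (\ref{acc}). By (\ref{est}), every term other than $W\ell U/w$ contributes $O(r_2^{-2})$.

Now put $F=UW/w=O(r_2^{-1})$. By (\ref{ell}) and (\ref{W}),
\[
(\ell+a)F=\frac{W\ell U}w+\frac Uw\Big[2am+(2U+w)q-\frac{Wm}{r^2w}\Big].
\]
By (\ref{est}), the last term also has integral $O(r_2^{-2})$ over $\Omega_t$. Hence
\begin{equation}
\int_{\Omega_t}(\ell+a)F\,ds=-\frac{M^2}{r_2}+O(r_2^{-2}).\label{drift}
\end{equation}

Integral curves of $\ell$ may leave $\Omega_t$ as $t$ increases, but they never enter it. Indeed, (\ref{Z}) gives $\ell Z\le(2b-a)Z$, so $Z$ cannot pass from nonpositive to positive values. At $r_2$ the curves have speed $w>w^2$, so they cross it outward. Along them the length element $ds$ grows at the rate $a$.

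By (\ref{est}) we can fix a constant $\delta>0$ with $\delta\int_{\Omega_t}|a|ds\le M^2/(4r_2)$ at late times. At late times also $F+\delta>0$ on $\Omega_t$. Define
\[
\Phi(t)=\int_{\Omega_t}(F+\delta)\,ds\ge0 .
\]
Curves that leave can only decrease $\Phi$. So, for large $t_1<t_2$,
\begin{align*}
\Phi(t_2)-\Phi(t_1)&\le\int_{t_1}^{t_2}dt\int_{\Omega_t}\big[(\ell+a)F+\delta a\big]ds\\
&\le-\int_{t_1}^{t_2}\frac{M^2}{2r_2}\,dt .
\end{align*}
Since $r_2\le t+\mathrm{const}$, the right side tends to $-\infty$ as $t_2\to\infty$. This contradicts $\Phi\ge0$, and we have proved:

\medskip\noindent\textbf{Theorem 2.} \textit{For every $\lambda$, and without any Hamiltonian constraint, an incoming pulse has $\rho\equiv0$. The same holds for its time reverse, a pulse escaping to infinity.}

\subsection{Strong fields with the local constraint}

We now impose $\LK=0$, as in \cite{Goldoni4}. We assume a spherical solution on an open time interval, whose slices are balls with a regular center. There is no smallness assumption and no condition at infinity.

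If $\lambda\le1/3$, then $\LK=0$ implies $P^{ij}=0$, so $\rho=0$ by (\ref{mom}). For $\lambda<1/3$ it also implies $K_{ij}=0$, and (\ref{sr}) gives $D\alpha=0$. From now on let $\lambda>1/3$.

The radial flux in (\ref{I2}) is divergence free and regular at the center, so it vanishes. This is a second momentum constraint,
\begin{equation}
D\Big(\frac b\alpha\Big)-\frac wr\,\frac{a-b}\alpha=\epsilon y.\label{M2}
\end{equation}
Equation (\ref{I2a}) gives
\begin{equation}
bD^2\alpha+(a+b)\frac wrD\alpha=\alpha\Big[(a+b)y+(a-b)\frac m{r^3}\Big].\label{ode}
\end{equation}

A light ray through a point close to the center meets the center a short time earlier or later, and there $q=0$. By (\ref{sC}), $q=0$ along the whole ray. So every slice has an empty ball around its center.

Suppose that some slice contains dust, and let $s_*>0$ be the radius of its largest empty central ball. For $s\le s_*$ we have $m=0$ and $w=1$. We work on a slightly larger ball, where $w>0$ and $m\ge0$.

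\emph{First, $b=0$ implies $a=0$.} For $\lambda\ne1$ this follows from $\LK=(1-\lambda)a^2$. For $\lambda=1$ we have $\LK=-2b(2a+b)$. If $b=0\ne a$ at a point, then $b=0$ in a spacetime neighborhood. There (\ref{sM}) and (\ref{M2}) give $y>0$ and $\alpha=1$, whereas (\ref{sr}) gives $D\alpha>0$. This is impossible.

Where $b\ne0$, the ratio $p=b/K$ solves $6p^2-4p+1=\lambda$. It is therefore locally constant, and $p\ne0,1/3$. With $\nu=1-3p$ we have $a-b=\nu b/p$, and (\ref{sM}) becomes
\begin{equation}
-\nu\Big(Db+\frac{wb}{pr}\Big)=\epsilon y.\label{M1}
\end{equation}
In particular, $|a|\le\mathrm{const}\cdot|b|$ everywhere.

\emph{Second, the empty ball is static.} On a maximal subinterval of $(0,s_*)$ where $b\ne0$, equations (\ref{M1}) and (\ref{M2}) give
\[
b\propto r^{-1/p},\qquad b/\alpha\propto r^{1/p-3}.
\]
The interval cannot begin at $r>0$, because $b$ would not vanish there. It cannot begin at $r=0$, because one of the two powers would diverge. Hence $K_{ij}=0$ for $s\le s_*$. By (\ref{sC}), any smaller ball is also empty on nearby slices, so $K_{ij}$ vanishes there too. Then (\ref{sr}) gives $D\alpha=0$ for $s\le s_*$.

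\emph{Third, the dust cannot begin at $s_*$.} Put $\xi=s-s_*$, $\alpha_*=\alpha(s_*)$ and $Y=\int_{s_*}^sy\,ds$. For $\xi>0$, $Y$ is positive and nondecreasing. Since $|a|\le\mathrm{const}\cdot|b|$, (\ref{M2}) is a linear equation for $b/\alpha$ with a bounded coefficient. Thus
\begin{equation}
b=\epsilon\alpha_*Y\,[1+O(\xi)].\label{bY}
\end{equation}
So $b\neq0$, and $p$ is constant, for small $\xi>0$. Equation (\ref{M1}) gives $b=-\epsilon\nu^{-1}Y[1+O(\xi)]$, whence $\alpha_*=-1/\nu$. Dividing (\ref{ode}) by $b$ and using $m=O(Y)$, we find
\begin{equation}
D\alpha=\Big[\frac{1-p}p\,\alpha_*+O(\xi)\Big]Y,\quad \alpha-\alpha_*=O(\xi Y).\label{aY}
\end{equation}
Eliminating $Db$ between (\ref{M2}) and (\ref{M1}) gives
\begin{equation}
y\alpha(\alpha-\alpha_*)=-\epsilon b\Big[D\alpha+(1+\nu)\frac{\alpha w}{pr}\Big].\label{last}
\end{equation}
Divide by $Y$ and let $\xi\to0$. By (\ref{bY}) and (\ref{aY}), $1+\nu=0$. Thus $p=2/3$ and $\alpha_*=1$. For small $\xi>0$, (\ref{aY}) now gives $D\alpha>0$ and $\alpha>\alpha_*$. The left side of (\ref{last}) is then nonnegative and the right side is negative, a contradiction.

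Every slice is therefore empty, and the second step applies to all of it.

\medskip\noindent\textbf{Theorem 3.} \textit{For every $\lambda$, a spherical null dust solution with a regular center and $\LK=0$ has $\rho\equiv0$. If $\lambda\ne1/3$, the physical metric is Minkowski.}

\subsection{An exact solution}

The local equations (\ref{A})--(\ref{dyn}) do admit null dust. Let $\lambda>1$, $\epsilon=1$ and $t<0$, and put
\[
H=\frac2{3t},\quad w=\sqrt{\frac{2\lambda-1}{3\lambda-2}},\quad u=\frac w{2(2\lambda-1)} .
\]
Consider
\begin{gather}
d\tilde s^2=-\alpha^2dt^2+\frac{[dr-(Hr-u)dt]^2}{w^2}+r^2d\Omega^2,\nonumber\\
\alpha=-\frac{Hr}w-\frac1{8(\lambda-1)(2\lambda-1)},\label{exact}\\
\kappa\rho=\frac{\lambda-1}{(3\lambda-2)\,r^2}>0,\nonumber
\end{gather}
in the region where $\alpha>0$. Here
\[
a=H,\quad b=H-\frac ur,\quad D\alpha=-H,\quad m=qr,
\]
with $q=(1-w^2)/2=(\lambda-1)uw$ constant. Equations (\ref{sA}), (\ref{sM}) and (\ref{sC}) follow at once. Using $\dot H=-3H^2/2$, we find
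\begin{align*}
(\dn+K)P^r_r-\tfrac12\LK&=4\lambda Hu/r-u^2/r^2,\\
(\dn+K)P^\theta_\theta-\tfrac12\LK&=wH/r.
\end{align*}
The second line gives (\ref{sth}). The first gives (\ref{sr}), because
\[
4\lambda u=2w-\frac{4q}w,\qquad \frac{u^2}{4q}=\frac1{8(\lambda-1)(2\lambda-1)} .
\]

This solution is time dependent and not separable. It has no regular center, it is not asymptotically flat, and $\LK\not\equiv0$. It solves the local equations only, and we make no claim about (\ref{ham}) for a completion of it.

\section{Conclusion}

The absence of null dust found in \cite{Goldoni4} extends far beyond separable metrics. With the local Hamiltonian constraint it holds for all spherical solutions with a regular center (Theorem 3). For $\lambda\ne1$ the global constraint suffices, without symmetry, as soon as one slice of an asymptotically flat solution is weak (Theorem 1). One may choose to drop that constraint on noncompact slices, but even then the analogue of Vaidya collapse from infinity fails for every $\lambda$ (Theorem 2). The solution (\ref{exact}) shows that, without the local constraint, such statements need boundary conditions.

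Theorem 1 is not specific to null dust. For $\lambda\ne1$ and under the global constraint, weak asymptotically flat fields contain neither moving matter nor gravitational waves. The obstruction is nonlocal and quadratic in $K_{ij}$, so linear perturbation theory does not see it. The inequality (\ref{pos}) uses only (\ref{A}), (\ref{mom}) and (\ref{en}), which are unchanged if a higher-derivative potential $V(g_{ij})$ is added. The constraint then reads $E+\int V\sqrt g\,d^3x=0$, and it still forces $K_{ij}=0$ on a weak slice whenever the integral of $V$ is nonnegative.

We have not treated nonspherical fields at $\lambda=1$, where the threshold (\ref{weak}) shrinks to zero. Nor have we excluded solutions that obey only the global constraint and are never weak. Other values of $a_1$ and $a_2$, and the non-projectable theory, require a separate analysis.

\begin{thebibliography}{99}
\bibitem{Horava} P. Ho\v{r}ava, Phys. Rev. D {\bf 79}, 084008 (2009).
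\bibitem{Barvinsky} A. O. Barvinsky, D. Blas, M. Herrero-Valea, S. M. Sibiryakov and C. F. Steinwachs, Phys. Rev. D {\bf 93}, 064022 (2016).
\bibitem{HMT} P. Ho\v{r}ava and C. M. Melby-Thompson, Phys. Rev. D {\bf 82}, 064027 (2010).
\bibitem{daSilva} A. M. da Silva, Class. Quantum Grav. {\bf 28}, 055011 (2011).
\bibitem{Lin} K. Lin, S. Mukohyama, A. Wang and T. Zhu, arXiv:1310.6666.
\bibitem{Wang} A. Wang, Int. J. Mod. Phys. D {\bf 26}, 1730014 (2017).
\bibitem{Greenwald} J. Greenwald, J. Lenells, V. H. Satheeshkumar and A. Wang, arXiv:1304.1167.
\bibitem{Goldoni3} O. Goldoni, M. F. A. da Silva and R. Chan, arXiv:1509.02685.
\bibitem{Goldoni1} O. Goldoni, M. F. A. da Silva, G. Pinheiro and R. Chan, arXiv:1401.4115.
\bibitem{Goldoni2} O. Goldoni, M. F. A. da Silva, R. Chan and G. Pinheiro, arXiv:1412.5045.
\bibitem{Albertini} E. Albertini, M. Vaglio and E. Barausse, arXiv:2611.21034.
\bibitem{Goldoni4} O. Goldoni, M. F. A. da Silva, R. Chan, V. H. Satheeshkumar and J. F. Villas da Rocha, arXiv:1603.00782.
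\bibitem{Bellorin} J. Bellor\'{\i}n and A. Restuccia, arXiv:1004.0055.
\bibitem{Henneaux} M. Henneaux, A. Kleinschmidt and G. Lucena G\'omez, arXiv:0912.0399.
\bibitem{Mukohyama} S. Mukohyama, arXiv:0905.3563.
\bibitem{Brill} D. R. Brill and S. Deser, Commun. Math. Phys. {\bf 32}, 291 (1973).
\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \textit{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), Sec.~4.3.
\end{thebibliography}

\end{document}
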